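\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\h}{\mathrm h}
\newcommand{\aff}{\mathfrak a}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\allowdisplaybreaks

\begin{document}

\title[The rough Hurst parameter in arbitrary noise]{Efficient estimation of the rough Hurst parameter in arbitrary additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fractional Brownian motion with unknown Hurst parameter $H<1/2$ and unknown scale is sampled at $n$ points of $[0,1]$, in i.i.d.\ noise of known law $\mu$. For $H<(\sqrt2-1)/2\approx0.207$ we prove the LAN property, and construct an asymptotically efficient estimator, for \emph{every} probability measure $\mu$: no density, moment or regularity is needed. The same results hold for all $H<1/2$ when $\mu$ has an atom or a Hellinger index $\gamma\in(0,2]$, which covers the classical regular and irregular laws. The efficient rate is then $n^{-1/(2+2\gamma H)+o(1)}$, with $\gamma=0$ for an atom. The proof exploits the fact that the posterior law of a rough path satisfies the FKG inequality, whatever the noise.
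\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
Let $W^H$ be a fractional Brownian motion with Hurst index $H<1/2$. The data are
\begin{equation}\label{eq:model}
Y_i=\sigma W^H_{i/n}+\xi_i,\qquad 1\le i\le n,
\end{equation}
where the $\xi_i$ are i.i.d.\ with a known law $\mu$ and independent of $W^H$. We want to estimate $\theta=(H,\sigma)$ as accurately as possible.

For Gaussian $\mu$ the likelihood is explicit and the problem is well understood. But a bid--ask bounce is discrete, order book errors are one-sided, and in volatility models the noise is the logarithm of an absolute return, whose law can be almost anything. In such cases the likelihood is an $n$-fold integral. The noise may have infinite Fisher information, and even the location model generated by $\mu$ need not be locally asymptotically normal (LAN). It is then unclear whether a theory of efficiency exists for \eqref{eq:model}.

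\subsection{Main results and organization of the paper}
We show that it does, and that for small $H$ it needs no hypothesis on the noise. Let $S_n$ and $\I_n$ be the score and the Fisher information matrix of \eqref{eq:model}. If $H<(\sqrt2-1)/2$, then for every $\mu$
\[
\log\frac{d\mathbb P^n_{\theta+\I_n^{-1/2}u}}{d\mathbb P^n_\theta}=u^\top\zeta_n-\frac{|u|^2}2+o_{\mathbb P}(1),\qquad \zeta_n=\I_n^{-1/2}S_n\to\N(0,\mathrm{Id}),
\]
and a Bayes-type estimator attains the H\'ajek--Le Cam bound. This range contains the values $H\approx0.1$ reported for volatility in \cite{GJR}. Both statements extend to all $H<1/2$ if $\mu$ has an index $\gamma\in[0,2]$ in the sense of Definition \ref{def:index}. The efficient rate for $H$ is then as follows, up to a factor $n^{o(1)}$.
\begin{center}
\begin{tabular}{lcc}
noise & $\gamma$ & rate\\\hline
finite Fisher information & $2$ & $n^{-1/(2+4H)}$\\
uniform or exponential & $1$ & $n^{-1/(2+2H)}$\\
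Gamma or Weibull with shape $a<2$ & $a$ & $n^{-1/(2+2aH)}$\\
any law with an atom & $0$ & $n^{-1/2}$
\end{tabular}
\end{center}

We do not obtain $\I_n$ in closed form, and our estimator is not designed for computation. Laws without an index remain open for $H\in[(\sqrt2-1)/2,1/2)$, and the method does not apply to $H\ge1/2$.

Section \ref{sec:results} states the results and Section \ref{sec:prelim} collects the Gaussian tools. Sections \ref{sec:order}, \ref{sec:lan} and \ref{sec:est} prove the three theorems in turn.

\subsection{Relation to other works}
The rate $n^{-1/(4H+2)}$ was found by Gloter and Hoffmann \cite{GH} for $H>1/2$. Szymanski \cite{Sz} extended it to rough exponents in Gaussian noise, and proved LAN when the noise vanishes quickly, building on Brouste and Fukasawa \cite{BF}. The LAN property in non-vanishing Gaussian noise is due to Szymanski and Takabatake \cite{ST}, and to Chong and Mies \cite{CM} for general Gaussian arrays. See \cite{CK} for continuous observations. These LAN results all use the Gaussian likelihood.

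Less is known outside the Gaussian case. For rough volatility, the minimax rate is established in \cite{CHLRS}. Zhang and Xiao \cite{ZX} recently proved LAN for a stationary fractional signal in log-chi-square noise. Their time step is fixed, so that the information is of order $n$, and their block approximation relies on the smoothness and log-concavity of that noise. For a Brownian signal with one-sided errors, Bibinger, Jirak and Rei\ss{} \cite{BJR} obtained the rate $n^{-1/3}$ for the volatility, which agrees with the table at $H=1/2$, $\gamma=1$.

Our proof borrows several ideas. That the inverse covariance of a rough fractional Brownian motion has nonpositive off-diagonal entries goes back to Eisenbaum and Kaspi \cite{EK}. Dirichlet--Neumann bracketing of Gaussian fields is classical \cite{GRS}, and so is the transfer of LAN under a small loss of information \cite{LY}. The covariance inequality for associated variables is Newman's \cite{Ne}, and square roots of likelihoods were used as posterior densities in \cite{WH}. The new step is Proposition \ref{prop:cut}. It uses association to show that, whatever the noise, the sample can be cut into two independent pieces with almost no gain of Fisher information.

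\section{The model and the results}\label{sec:results}

\subsection{Construction of the model}
Let $\Theta=[H_-,H_+]\times[\sigma_-,\sigma_+]\subset(0,\frac12)\times(0,\infty)$, and let $\theta_0=(H_0,\sigma_0)$ be an interior point. The law $\mathbb P^n_\theta$ of \eqref{eq:model} is a Gaussian convolution. It therefore has a positive density $p^n_\theta$ and is differentiable in quadratic mean, for every $\mu$. We set
\[
S_n=\nabla_\theta\log p^n_\theta(Y)\big|_{\theta_0},\qquad \I_n=\E^n_{\theta_0}[S_nS_n^\top].
\]

\begin{definition}\label{def:index}
Let $\h(t)$ be the Hellinger distance between $\mu$ and its translate by $t$. The law $\mu$ has index $\gamma\in(0,2]$ if $\h(t)^2=|t|^{\gamma+o(1)}$ as $t\to0$. It has index $0$ if it has an atom.
\end{definition}

The indices in the table above are classical, see \cite[Chapters V and VI]{IH}.

\begin{theorem}\label{thm:order}
For every $\mu$, the eigenvalues of $\I_n$ lie between $n^{1/(1+2H_0)-o(1)}$ and $n^{1+o(1)}$. If $\mu$ has index $\gamma$, both are $n^{1/(1+\gamma H_0)+o(1)}$.
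\end{theorem}

\subsection{The LAN property}

\begin{assumption}\label{ass}
Either $H_0<(\sqrt2-1)/2$ and $\mu$ is arbitrary, or $\mu$ has an index.
\end{assumption}

\begin{theorem}\label{thm:lan}
Let Assumption \ref{ass} hold. Under $\mathbb P^n_{\theta_0}$, the vector $\zeta_n=\I_n^{-1/2}S_n$ converges in distribution to $\N(0,\mathrm{Id})$, and for every bounded sequence $(u_n)$ in $\R^2$,
\[
\log\frac{d\mathbb P^n_{\theta_0+\I_n^{-1/2}u_n}}{d\mathbb P^n_{\theta_0}}-u_n^\top\zeta_n+\frac{|u_n|^2}{2}\to0\quad\text{in probability}.
\]
\end{theorem}

\subsection{Construction of the estimator and optimality}
Define
\[
\widehat\theta_n=(\widehat H_n,\widehat\sigma_n)=\frac{\int_\Theta\theta\sqrt{p^n_\theta(Y)}\,d\theta}{\int_\Theta\sqrt{p^n_\theta(Y)}\,d\theta}.
\]
It needs neither a pilot estimator nor a tuning parameter.

\begin{theorem}\label{thm:est}
Under Assumption \ref{ass}, $\I_n^{1/2}(\widehat\theta_n-\theta_0)-\zeta_n\to0$ in $\mathbb P^n_{\theta_0}$-probability. In particular $(\widehat H_n-H_0)/\sqrt{(\I_n^{-1})_{11}}\to\N(0,1)$.
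\end{theorem}

The H\'ajek--Le Cam theorem \cite[Section II.12]{IH} and Le Cam's third lemma now give the exact local minimax risk.

\begin{corollary}
Let Assumption \ref{ass} hold, and let $w$ be a bounded, continuous, symmetric and quasi-convex loss. For every sequence of estimators $T_n$,
\[
\lim_{R\to\infty}\liminf_{n\to\infty}\sup_{|\I_n^{1/2}(\theta-\theta_0)|\le R}\E^n_\theta\big[w\big(\I_n^{1/2}(T_n-\theta)\big)\big]\ge\int w\,d\N(0,\mathrm{Id}),
\]
with equality for $T_n=\widehat\theta_n$.
\end{corollary}

For example, consider returns $r_i=n^{-1/2}\exp(\sigma W^H_{i/n})\,\varepsilon_i$, where the innovations are i.i.d., independent of $W^H$, symmetric and almost surely nonzero. The variables $\log(\sqrt n|r_i|)$ are sufficient and follow \eqref{eq:model}. So for $H_0<(\sqrt2-1)/2$ the results apply to this volatility model with any such innovation law.

\section{Preliminaries}\label{sec:prelim}

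\subsection{Notation}
We write $\theta-\theta_0=sv$ with $s\ge0$ and $|v|=1$. A dot denotes the derivative at $\theta_0$ in the direction $v$, and $J=v^\top\I_nv$. The letters $c,C$ denote positive constants. We write $a\lesssim b$ for $a\le n^{o(1)}b$, uniformly in $s$, $v$ and the intervals involved. Bounds in $L^q$ hold for each fixed $q<\infty$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-d})$ for every $d$.

Let $(\gamma_-,\gamma_+)=(\gamma,\gamma)$ if $\mu$ has index $\gamma$, and $(\gamma_-,\gamma_+)=(0,2)$ otherwise. Put
\begin{gather*}
\tau=n^{H_0},\qquad K=n^{\gamma_-H_0/(1+\gamma_-H_0)},\qquad J_*=n^{1/(1+\gamma_+H_0)},\\
L_0=\lceil n^{\min(2H_0,1/2)}\rceil,\qquad e(L)=\tau\sqrt L/K.
\end{gather*}
Then $K\le\tau^2$ and $K\le L_0\le2\min(\tau^2,\sqrt n)$. Assumption \ref{ass} is used only through the existence of $\kappa>0$ such that, for large $n$,
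\begin{equation}\label{eq:slack}
J_*\ge n^{\kappa}\max\big(e(n),\ \sqrt n,\ n/L_0\big).
\end{equation}
The last two comparisons follow from $\frac1{1+2H_0}>\max(\frac12,1-2H_0)$. The first amounts to $H_0<1/2$ when $\mu$ has an index, and to $(1+2H_0)^2<2$ otherwise.

Except in Section \ref{subsec:sep}, we multiply the data by $\tau$. Thus $Y=X+\tau\xi$, where $X\sim\N(0,\Sigma_\theta)$ has the law of $(\sigma n^{H_0-H}W^H_i)_{1\le i\le n}$.

\subsection{Gaussian convolutions}
For $G$ positive definite and $A$ symmetric, $\|A\|_G$ and $\|A\|_{G,2}$ are the operator and Hilbert--Schmidt norms of $G^{-1/2}AG^{-1/2}$. Both decrease when $G$ increases. Let $P[G]$ be the law of $Y=X+\tau\xi$ when $X\sim\N(0,G)$, and let $p_G$ be its density. The score in the direction $A$ is
\[
S(A,G)=\partial_t\log p_{G+tA}(Y)\big|_{t=0}=\frac{\sum_{i,j}A_{ij}\partial_i\partial_jp_G(Y)}{2p_G(Y)}=\E[Q\mid Y],
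\]
where $Q=\frac12(X^\top G^{-1}AG^{-1}X-\Tr G^{-1}A)$. The following facts hold for any noise vector.
\begin{itemize}
\item[(P1)] $\|S(A,G)\|_2\le\|A\|_{G,2}$. If $\|A\|_{G,2}\to0$, then $p_{G+A}/p_G\to1$ in $L^q(P[G])$. Both follow from the noiseless case by Jensen's inequality.
\item[(P2)] If $G\succeq G'$, adding an independent $\N(0,G-G')$ vector maps $P[G'+tA]$ to $P[G+tA]$. Hence $S(A,G)$ and $p_{G+A}/p_G$ are conditional expectations of $S(A,G')$ and $p_{G'+A}/p_{G'}$.
\end{itemize}

A family $(G_\theta)$ of positive definite matrices is \emph{regular} if $\|\partial_v^jG_\theta\|_{G_\theta}\le C(\log n)^j$ for $j=1,2$ and $|\theta-\theta_0|\le1/\log n$. The $G_\theta$ are then comparable up to constants on this ball, and the inverse family is regular too. We write $G$ for $G_{\theta_0}$ and define the information $\J(G)=\|S(\dot G,G)\|_2^2$. It is additive over direct sums, and $\J(\Sigma)=J$.

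\begin{lemma}\label{lem:comp}
Let $G_\theta\succeq G'_\theta$ be regular families with $\log\det G-\log\det G'\le r$. Then
\[
\|\dot G-\dot G'\|_{G,2}\lesssim\sqrt r\qquad\text{and}\qquad\sqrt{\J(G)}\le\sqrt{\J(G')}+n^{o(1)}\sqrt r .
\]
\end{lemma}

\begin{proof}
We use a matrix form of Glaeser's inequality \cite{Gl}. Let
\[
M(t)=G^{-1/2}(G_{\theta_0+tv}-G'_{\theta_0+tv})G^{-1/2}\succeq0.
\]
With $m=C\log^2n$, we have $\|M''(t)\|\le m$ for $|t|\le1/\log n$, and $\|M'(0)\|\le m/\log n$. Let $x$ be a unit eigenvector of $M'(0)$ with eigenvalue $\lambda$. Taylor's formula at $t=-\lambda/m$ gives $0\le x^\top M(0)x-\lambda^2/(2m)$. Sum over an eigenbasis. Since $1-y\le-\log y$, we have $\Tr M(0)\le r$, and the first claim follows. For the second, write $S(\dot G,G)=S(\dot G',G)+S(\dot G-\dot G',G)$ and use (P1) and (P2).
\end{proof}

\subsection{Dirichlet and Neumann blocks}
Let $\Delta_\Z$ be the nonnegative discrete Laplacian on $\Z$. We have
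\[
k^{2H}=\frac{2H}{\Gamma(1-2H)}\int_0^\infty\frac{1-e^{-uk}}{u^{1+2H}}\,du,\qquad e^{-u|i-j|}=2\sinh u\,(\Delta_\Z+2\cosh u-2)^{-1}_{ij}.
\]
For $a\in\R^n$, let $\tilde a$ be its extension to $\Z$ with $\tilde a_0=-\sum_{i=1}^n a_i$ and zeros elsewhere. These identities give
\begin{equation}\label{eq:F}
\begin{gathered}
a^\top\Sigma_\theta a=\langle\tilde a,F_\theta(\Delta_\Z)\tilde a\rangle,\\
F_\theta(x)=\frac{2H\sigma^2n^{2(H_0-H)}}{\Gamma(1-2H)}\int_0^\infty\frac{\sinh u}{x+2\cosh u-2}\,\frac{du}{u^{1+2H}} .
\end{gathered}
\end{equation}
For $0<x\le5$ and $|\theta-\theta_0|\le1/\log n$, we read off that $F_\theta(x)\asymp x^{-1/2-H}$ and $|\partial_v^jF_\theta|\le C(\log n+|\log x|)^jF_\theta$. As a mixture of resolvents, $F_\theta$ reverses the order of positive matrices. It is a Stieltjes function, so by \cite[Theorem 7.3]{SSV} there are $b\ge0$ and a measure $\nu\ge0$ with
\begin{equation}\label{eq:Phi}
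\Phi(x):=\frac1{F_{\theta_0}(x)}=bx+\int_0^\infty\Big(1-\frac q{x+q}\Big)\nu(dq).
\end{equation}
This is where $H<1/2$ is essential.

On an interval $I$ of $L$ integers, identified with $\{1,\dots,L\}$, define $\Delta$ by
\[
x^\top\Delta x=\sum_{i<L}(x_i-x_{i+1})^2+2\alpha x_1^2+2\beta x_L^2+n^{-30}|x|^2,\qquad\alpha,\beta\in\{0,1\}.
\]
A \emph{block} is a family $G_\theta=F_\theta(\Delta)$. The Dirichlet block $\Sigma^D_I=\Sigma^D_L$ has $\alpha=\beta=1$, and the Neumann block $\Sigma^N_I=\Sigma^N_L$ has $\alpha=\beta=0$. \emph{Cutting at $k$} means adding $(x_k+x_{k+1})^2$ to the quadratic form. Since $(x_k-x_{k+1})^2+(x_k+x_{k+1})^2=2x_k^2+2x_{k+1}^2$, the resulting family $G^k$ is a direct sum of two blocks whose new ends are Dirichlet. Put $\omega=1+n^{-10}$.

\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item[(a)] Let $G$ be a block on an interval $I$, which is partitioned into $r$ intervals $B$. Then $\bigoplus\Sigma^D_B\preceq G\preceq\Sigma^N_I\preceq\bigoplus\Sigma^N_B$, and the log-determinants of the extreme terms differ by $O(r\log n)$. For $I=\{1,\dots,n\}$ we also have $\bigoplus\Sigma^D_B\preceq\Sigma\preceq\omega\Sigma^N_I$. These inequalities hold for all $|\theta-\theta_0|\le1/\log n$.
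\item[(b)] The family $\Sigma$ and all blocks are regular. At $\theta_0$ they satisfy
\begin{equation}\label{eq:adm}
c\,\mathrm{Id}\preceq G\preceq n^C\mathrm{Id},\qquad G_{ii}+G_{jj}-2G_{ij}\le C|i-j|^{2H_0}.
\end{equation}
\item[(c)] For a block, $\J(\omega G)\ge\J(G)-o(1)$.
\item[(d)] For a block, $G^{-1}$ has nonpositive off-diagonal entries. Moreover $V^k:=(G^k)^{-1}-G^{-1}\succeq0$, and
\[
a_{k,i}:=\sqrt{V^k_{ii}}\le C(1+|i-k|)^{-1-H_0}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Cutting or imposing a Dirichlet end increases $\Delta$, and deleting a bond decreases it. This gives the chain of inequalities. The two extreme Laplacians differ by a positive matrix of rank at most $2r$, and their spectra lie in $[n^{-30},5]$. Interlacing of eigenvalues gives the bound on determinants.

Cutting $\Delta_\Z$ at the ends of the intervals $B$ in \eqref{eq:F} gives $\Sigma\succeq\bigoplus\Sigma^D_B$. For the upper bound write $a=a'+t\mathbf 1$ with $\sum a'_i=0$. Delete the bonds outside $I$ in \eqref{eq:F}. Since $xF_\theta(x)$ increases and the Neumann spectral gap is at least $4n^{-2}$, we get $a'^\top\Sigma a'\le(1+n^{-27})a'^\top\Sigma^N_Ia'$. Moreover $\mathbf 1^\top\Sigma\mathbf 1\le Cn^3$, while $\mathbf 1$ is an eigenvector of $\Sigma^N_I$ with eigenvalue at least $cn^{15}$. Conclude with
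\[
a^\top\Sigma a\le(1+n^{-11})\,a'^\top\Sigma a'+(1+n^{11})\,t^2\,\mathbf 1^\top\Sigma\mathbf 1.
\]

(b) For blocks, regularity and the spectral bounds follow from the estimates on $F_\theta$. For $\Sigma$, write \eqref{eq:F} as an integral over frequencies $\lambda$. The same estimates apply when $|\lambda|>n^{-10}$. The other frequencies contribute $O(n^{-6}|a|^2)$ to the derivatives, because the Fourier transform of $\tilde a$ is at most $|\lambda|n^{3/2}|a|$. This is negligible, since $\Sigma\succeq\Sigma^D_n\succeq c\,\mathrm{Id}$.

The bound on increments is obvious for $\Sigma$. For blocks it suffices to treat $\Sigma^N_L$. Its cosine eigenbasis gives the bound
\[
\frac CL\sum_{l=1}^{L}\Big(\frac lL\Big)^{-1-2H_0}\min\Big(1,\frac{l^2|i-j|^2}{L^2}\Big)\le C|i-j|^{2H_0}.
\]

(c) The information is the supremum over $f$ of $2\int f\dot p-\int f^2p$. Take $f=S\mathbf 1_{\{|S|\le n\}}$, where $S=S(\dot G,G)$. As $\|S\|_q\lesssim\sqrt n$, this gives the value $\J(G)-o(1)$ for $G$. Replacing $G$ by $\omega G$ changes $p$ and $\dot p$ by $O(n^{-8})$ in $L^1$, as it does without noise. So it changes this value by $o(1)$.

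(d) The resolvents $(\Delta+q)^{-1}$ have nonnegative entries, so the first claim follows from \eqref{eq:Phi}. We have $V^k\succeq0$ because $G^k\preceq G$.

Let $-b_j$, $j\ge1$, be the off-diagonal entries of $\Phi(\Delta_\Z+n^{-30})$. By \eqref{eq:Phi}, $b_j$ is nonnegative and nonincreasing in $j$. Since $\Phi$ is subadditive,
\[
2\sum_{j\ge1}b_j(1-\cos j\lambda)\le\Phi(2-2\cos\lambda)\le C|\lambda|^{1+2H_0}.
\]
Taking $\lambda=1/j$ yields $b_j\le Cj^{-2-2H_0}$.

Extend vectors on $I$ to $\Z$ by reflections about $\frac12$ and $L+\frac12$, odd at a Dirichlet end and even at a Neumann end. This shows that $\Phi(\Delta)_{ii}$ equals a constant independent of the block, plus $\sum_y\pm b_{|y-i|}$, where $y\ne i$ runs over the mirror images of $i$. Let $i\le k$, the other case being symmetric. The image $1-i$ has the same sign before and after the cut, so it cancels in $V^k_{ii}$. All other images are at distance at least $d=2(k-i)+1$ from $i$, and they lie in four arithmetic progressions of step at least $d$. Hence $V^k_{ii}\le Cd^{-2-2H_0}$.
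\end{proof}

\section{Proof of Theorem \ref{thm:order}}\label{sec:order}

\subsection{Outline of the proof}
We prove two estimates, which are both needed again later. Neither uses Assumption \ref{ass}. Let $\aff(\theta)=\int\sqrt{p^n_\theta p^n_{\theta_0}}$.

\begin{proposition}\label{prop:upper}
Let $G$ be a matrix of size $L\le n$ satisfying \eqref{eq:adm}. Under $P[G]$,
\[
\|S(A,G)\|_q\lesssim\|A\|_G\sqrt{1+L/K},\qquad\Big\|\frac{\partial_t^2p_{G+tA}|_{t=0}}{p_G}\Big\|_q\lesssim\|A\|_G^2\,(1+L/K).
\]
\end{proposition}

\begin{proposition}\label{prop:lower}
There is $c>0$ such that, for every $\eta>0$, all large $n$ and all $\theta\in\Theta$,
\[
-\log\aff(\theta)\ge\min\big(n^{-\eta}J_*s^2,\ n^c\big).
\]
\end{proposition}

For fixed $n$ we have $-\log\aff(\theta)\sim Js^2/8$ as $s\to0$. The two propositions therefore give
\begin{equation}\label{eq:J}
J_*\lesssim J\lesssim n/K,
\end{equation}
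which implies Theorem \ref{thm:order}.

\subsection{Proof of Proposition \ref{prop:upper}}
Let $\ell=1+L/K$, $\bar A=G^{-1/2}AG^{-1/2}$, and choose $c\le1$ with $c\,\mathrm{Id}\preceq G/4$. Write
\[
Y=Y^\circ+\tfrac12G^{1/2}(\varepsilon_2+\varepsilon_3)+X',\qquad Y^\circ=\tau\xi+\sqrt c\,\varepsilon_0+X^\circ,\qquad X^\circ=\tfrac12G^{1/2}\varepsilon_1.
\]
Here the $\varepsilon_j$ are standard Gaussian vectors, $X'\sim\N(0,G/4-c\,\mathrm{Id})$, and all of these are independent. Let $U_1=\E[\varepsilon_1\mid Y^\circ]$ and $U_2=\E[\varepsilon_1\varepsilon_1^\top-\mathrm{Id}\mid Y^\circ]$. We may let each derivative of $p_G$ act on the Gaussian factor of our choice. This gives
\[
S(A,G)=2\,\E[U_1^\top\bar A\varepsilon_2\mid Y],\qquad\frac{\partial_t^2p_{G+tA}|_{t=0}}{p_G}=4\,\E[\varepsilon_2^\top\bar AU_2\bar A\varepsilon_3\mid Y].
\]
As $(\varepsilon_2,\varepsilon_3)$ is independent of $Y^\circ$, it is enough to show that $|U_1|^2$ and $\|U_2\|_{HS}$ are $\lesssim\ell$ in $L^q$.

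Let $\pi$ be the conditional density of $\varepsilon_1$ given $Y^\circ$, relative to the standard Gaussian law. Fix $\eta>0$ small and put $M=n^{4\eta}\ell$. We claim that
\begin{equation}\label{eq:info}
\log\pi(\varepsilon_1)\le M\quad\text{w.o.p.}
\end{equation}
This suffices. Indeed, on $\{\log\pi\le M\}$ the conditional law is at most $e^M$ times the Gaussian law. Unit linear forms are sub-Gaussian, and centred quadratic forms of unit Hilbert--Schmidt norm are subexponential. So this set contributes at most $C\sqrt M$ to $|U_1|$ and at most $CM$ to $\|U_2\|_{HS}$. Its complement contributes $o(1)$ in $L^q$, by \eqref{eq:info} and H\"older's inequality.

To prove \eqref{eq:info}, split $\{1,\dots,L\}$ into at most $\ell$ cells of length at most $\lceil K\rceil$. Let $\hat x_i$ be the value of $X^\circ$ at the first site of the cell of $i$, rounded to an integer. Put $\delta=n^\eta K^{H_0}$. By \eqref{eq:adm}, w.o.p.\ $|X^\circ_i-\hat x_i|\le\delta$ and $|\hat x_i|\le n^C$ for all $i$. We work on this event.

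Let $g$ and $g_\delta$ be the densities of $\tau\xi_1+\sqrt c\,\varepsilon$ and $\tau\xi_1+2\delta\varepsilon$, with $\varepsilon\sim\N(0,1)$. Let $\bar p(y)$ be the average of $\prod_ig_\delta(y_i-\hat x_i)$ over the at most $e^{C\ell\log n}$ possible vectors $\hat x$. If $p^\circ$ is the density of $Y^\circ$, Bayes' formula gives
\[
\log\pi(\varepsilon_1)\le\log\frac{\bar p}{p^\circ}(Y^\circ)+C\ell\log n+\sum_i\log\varrho_i,\qquad\varrho_i=\frac{g(Y^\circ_i-X^\circ_i)}{g_\delta(Y^\circ_i-\hat x_i)}.
\]
The first term exceeds $t$ with probability at most $e^{-t}$.

Given $X^\circ$, the $\varrho_i$ are independent. Comparing the two Gaussian kernels gives $\varrho_i\le C\delta\le n$. By convexity, the squared Hellinger distance $d_i^2$ between the numerator and the denominator of $\varrho_i$ satisfies
\[
d_i^2\le\E\Big[\h\Big(\frac{X_i^\circ-\hat x_i+(\sqrt c-2\delta)\varepsilon}{\tau}\Big)^2\,\Big|\,X^\circ\Big]\lesssim\Big(\frac\delta\tau\Big)^{\gamma_-}\le\frac{n^{2\eta}}K .
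\]
With $\lambda=1/\log n$, we have $x^{1+\lambda}-1-(1+\lambda)(x-1)\le C(\sqrt x-1)^2$ on $[0,n]$. Hence $\E[\varrho_i^\lambda\mid X^\circ]\le1+Cd_i^2$. By Markov's inequality, $\sum_i\log\varrho_i\le n^{3\eta}\ell$ w.o.p. This proves \eqref{eq:info}.\qed

\subsection{Proof of Proposition \ref{prop:lower}}\label{subsec:sep}
In this subsection we use the original units of \eqref{eq:model}.

\begin{lemma}\label{lem:loc}
Fix $\eta,c>0$, and let $n^c\le m\le n$. We observe $x_i+\xi_i$ for $i\le m$, where the $x_i$ are deterministic and $\max_i|x_i-x_1|\le\delta$. There are translation equivariant estimators with the following properties.
\begin{enumerate}
\item[(a)] For any $\mu$, if $\delta\le n^\eta$, the mean of the $x_i$ is estimated within $n^{3\eta}m^{-1/2}$ w.o.p.
\item[(b)] If $\mu$ has index $\gamma$, $n^{-1}\le\delta\le n^{-2\eta}$ and $m\delta^\gamma\ge n^\eta$, then $x_1$ is estimated within $2n^\eta\delta$ w.o.p.
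\end{enumerate}
\end{lemma}

\begin{proof}
By Hoeffding's inequality, the median of either half of the sample is within $\delta+C$ of $x_1$ w.o.p. We centre each half by the median of the other, and condition on that median. This ensures equivariance and reduces the problem to $|x_i|\le2\delta+C$.

(a) Choose $T(x)=\sum_{j\le d}t_j\sin(jx)$ with $T(x)=x+O(|x|^{2d+1})$. Let $\hat\mu$ be the characteristic function of $\mu$, let $\lambda=n^{-2\eta}$, and put
\[
\psi(y)=\lambda^{-1}\sum_{j\le d}t_j\operatorname{Im}\big(e^{\mathrm ij\lambda y}/\hat\mu(j\lambda)\big).
\]
Then $|\psi|\le Cn^{2\eta}$. For $d$ large, $\E\psi(x_i+\xi_i)=T(\lambda x_i)/\lambda=x_i+O(1/n)$. Average $\psi$ over each half and apply Hoeffding's inequality.

(b) Take a grid of mesh $\delta$ in a large fixed interval. We test against each other all pairs of grid points at distance at least $n^\eta\delta$, and output a point that wins all its tests. Let $t_*$ be the grid point nearest to $x_1$, so that $|x_i-t_*|\le2\delta$. It is enough that $t_*$ wins all its tests w.o.p.

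If $\gamma>0$, we use the tests of Le Cam and Birg\'e \cite{LC,Bi}. For two laws at Hellinger distance $d$, there is a test with the following property. If $m'$ independent observations all have laws within $d/4$ of the same one of them, it errs with probability at most $e^{-cm'd^2}$. In our case $d^2\gtrsim(n^\eta\delta)^\gamma$, because $\h$ is bounded below on compact subsets of $\R\setminus\{0\}$. On the other hand $\h(x_i-t_*)^2\lesssim\delta^\gamma$. So the tests apply, and $md^2\gtrsim n^\eta$.

If $\gamma=0$, let $a$ be the rightmost atom of maximal mass $p$. There is $p'<p$ such that all sufficiently short intervals contained in $(a,\infty)$ have mass at most $p'$. To test $t$ against $t'>t$, compare with $(p+p')/2$ the proportion of observations within $2\delta$ of $t'+a$. Each observation falls there with probability at least $p$ if $t_*=t'$, and at most $p'$ if $t_*=t$. Hoeffding's inequality concludes.
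\end{proof}

\subsubsection*{Step 1}
Let $t_\ell$ be the total variation distance between the laws of $(Y_i-Y_1)_{2\le i\le\ell}$ under $\theta_0$ and under $\theta$. We show that, for $\ell\le n/2$,
\begin{equation}\label{eq:tensor}
-\log\aff(\theta)\ge c\,(n/\ell)\,t_\ell^2 .
\end{equation}
Take $\lfloor n/2\ell\rfloor$ windows of length $\ell$, separated by gaps of length $\ell$. Fractional Gaussian noise has spectral density $\asymp|\lambda|^{1-2H}$. So its covariance matrix on a window is at least $c\ell^{2H-1}\mathrm{Id}$, because the frequencies $|\lambda|\le1/\ell$ carry at most a fraction $1/\pi$ of the norm of a vector in Parseval's identity. Its covariance at lag $j$ is $O(j^{2H-2})$. The canonical correlations between the windows number $b$ and $b'$ are therefore $O(|b-b'|^{2H-2})$, which is summable. Thus the joint covariance of the signal increments in the windows is at most $C$ times its block diagonal part, uniformly on $\Theta$.

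Under this condition, \cite[Theorem 1]{CDP} states that $\E\prod_bf_b\le\prod_b(\E f_b^C)^{1/C}$ for nonnegative functions $f_b$ of the separate Gaussian blocks. By Jensen's inequality, this extends to functions of the noisy increments. Let $f_b$ be the likelihood ratio of the increments in window $b$, raised to the power $1/(2C)$. Then
\[
\aff(\theta)^2\le\E_{\theta_0}\Big[\prod_bf_b\Big]\,\E_\theta\Big[\prod_bf_b^{-1}\Big].
\]
Both $\E_{\theta_0}f_b^C$ and $\E_\theta f_b^{-C}$ equal the affinity of one window, which is at most $e^{-t_\ell^2/2}$. This gives \eqref{eq:tensor}.

We also note that the logarithms of the variances of a signal increment at lag $k$, under $\theta$ and $\theta_0$, differ by
\[
\beta_k=2\log(\sigma/\sigma_0)+2(H-H_0)\log(k/n).
\]
Since $\beta_{2k}-\beta_k=2(H-H_0)\log2$, we have, for $2k\le n$,
\begin{equation}\label{eq:lags}
\max(|\beta_k|,|\beta_{2k}|)\ge cs/\log n.
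\end{equation}

\subsubsection*{Step 2: the case $0<s\le(\log n)^{-2}$}
Let $\eta$ be small, and put
\[
m=\lceil n^{1+\eta}/J_*\rceil,\qquad\delta=n^\eta(m/n)^{H_0},\qquad k=\lceil mn^{6\eta/H_0}\rceil,\qquad\ell=3k.
\]
Let $G$ and $G+A$ be the covariances of the signal increments in a window of length $\ell$, under $\theta_0$ and $\theta$. By regularity, $\|A\|_G\le Cs\log n$. Let $j=\lfloor1/(Cs\log n)\rfloor$. For $0\le i\le j$ we have $2G+iA\succeq G$. By (P2) and the triangle inequality, the noisy increments with signal covariances $2G$ and $2G+jA$ are at total variation distance at most $jt_\ell$.

Under both covariances, the signal oscillates by at most $\delta$ over $m$ consecutive sites w.o.p. We apply Lemma \ref{lem:loc}(b) if $\mu$ has an index, and Lemma \ref{lem:loc}(a) otherwise, in which case $m^{-1/2}\le(m/n)^{H_0}$. Either way, the signal increments at lags $k$ and $2k$ are estimated from the noisy increments w.o.p.\ within $Cn^{2\eta}\delta\le Cn^{-3\eta}(k/n)^{H_0}$.

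By \eqref{eq:lags}, one of these two Gaussian increments has variances under $2G$ and $2G+jA$ whose ratio differs from $1$ by at least $c/\log^2n$. Consider the event that its estimate lies within one standard deviation of $0$. Its two probabilities differ by at least $c/\log^2n$. Hence $t_\ell\ge cs/\log n$, and \eqref{eq:tensor} gives $-\log\aff(\theta)\ge n^{-C\eta}J_*s^2$. As $\eta$ is arbitrary, this is the desired bound.

\subsubsection*{Step 3: the case $s>(\log n)^{-2}$}
Take $m=\lceil\sqrt n\rceil$, $k=\lceil n^{1-H_-/3}\rceil$ and $\ell=3k$. Under $\theta$ and $\theta_0$, Lemma \ref{lem:loc}(a) estimates the increments at lags $k$ and $2k$ within $n^{-H_-/3}$ w.o.p. Their standard deviations exceed $cn^{-H_-/6}$. By \eqref{eq:lags}, $t_\ell\ge c/\log^3n$. So \eqref{eq:tensor} gives $-\log\aff(\theta)\ge n^{H_-/4}$.\qed

\section{Proof of Theorem \ref{thm:lan}}\label{sec:lan}

\subsection{Outline of the proof}
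By Lemma \ref{lem:blocks}(a), the data are a noisier version of independent Dirichlet blocks. We show that these blocks carry almost no extra information, and that their product is LAN. The key estimate is the following.

\begin{proposition}\label{prop:cut}
For every block $G$ of length $L\in[L_0,n]$, there is an integer $k\in[L/3,2L/3]$ such that $\J(G^k)\le\J(G)+n^{o(1)}e(L)$.
\end{proposition}

From now on Assumption \ref{ass} holds, and we fix $0<\eta<\kappa/10$. Repeated cuts give the next result.

\begin{proposition}\label{prop:add}
\begin{enumerate}
\item[(a)] For $L\le n$, we have $\J(\Sigma^D_L)\lesssim LJ/n+e(\max(L,L_0))$.
\item[(b)] There is a partition of $\{1,\dots,n\}$ into intervals $I$, with lengths in $[n^{1-\eta}/3,n^{1-\eta}]$, such that $\sum_I\J(\Sigma^D_I)\le(1+o(1))J$.
\item[(c)] For $18L_0\le L\le2n^{1-\eta}$, we have $\J(\Sigma^N_L)\ge LJ/(2n)-n^{o(1)}e(L)$.
\end{enumerate}
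\end{proposition}

To expand likelihoods, we consider steps $s$ such that
\begin{equation}\label{eq:s}
s^2\le n^{2\eta}/J_*,\qquad\text{so that}\qquad s^2\max\big(e(n),\sqrt n,n/L_0\big)\le n^{2\eta-\kappa}.
\end{equation}
Given an interval $I$ with $|I|\ge L_0$, halve it repeatedly, as evenly as possible, until all pieces have length in $[L_0,2L_0)$. Call these pieces the \emph{leaves} $B$ of $I$, and put $A_I=s\bigoplus_B\dot\Sigma^D_B$. By Lemmas \ref{lem:comp} and \ref{lem:blocks}, for $G=\Sigma^D_I$ and $G=\omega\Sigma^N_I$,
\begin{equation}\label{eq:A}
\|A_I\|_G\lesssim s,\qquad\|s\dot G-A_I\|_{G,2}\lesssim s\sqrt{|I|/L_0}.
\end{equation}
Likewise, let $A=\bigoplus A_I$ for a partition of $\{1,\dots,n\}$ into such intervals. Then, using Taylor's formula for the second term,
\begin{equation}\label{eq:lin}
\|s\dot\Sigma-A\|_{\Sigma,2}+\|\Sigma_\theta-\Sigma-A\|_{\Sigma,2}\lesssim s\sqrt{n/L_0}+s^2\sqrt n,
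\end{equation}
and the right side is polynomially small by \eqref{eq:s}. Write the likelihood ratio of $P[\Sigma^D_I+A_I]$ with respect to $P[\Sigma^D_I]$ as
\[
Z_I=1+S_I+R_I,\qquad S_I=S(A_I,\Sigma^D_I),
\]
and put $\beta_I=s^2J|I|/n$.

\begin{proposition}\label{prop:exp}
If \eqref{eq:s} holds and $\beta_I\le Cn^{-\eta}$, then
\[
\E R_I^2+\E S_I^4\lesssim\beta_I^2+s^4e(|I|)^2.
\]
\end{proposition}

\subsection{Completion of the proof}
Let $sv=\I_n^{-1/2}u_n$. Then $s^2J=|u_n|^2$ is bounded, and \eqref{eq:s} holds by \eqref{eq:J}. Take the partition of Proposition \ref{prop:add}(b). Realize $Y$ by adding Gaussian noise to independent observations with laws $P[\Sigma^D_I]$, as in (P2). Put $S^+=\sum_IS_I$ and $Z^+=\prod_IZ_I$, so that
\[
\E[S^+\mid Y]=S(A,\Sigma),\qquad\E[Z^+\mid Y]=\frac{p_{\Sigma+A}}{p_\Sigma}(Y).
\]
By \eqref{eq:lin} and (P1), $S(A,\Sigma)-u_n^\top\zeta_n\to0$ in $L^2$. So $\|\E[S^+\mid Y]\|_2=|u_n|+o(1)$. By \eqref{eq:A} and Proposition \ref{prop:add}(b), $\|S^+\|_2\le|u_n|+o(1)$. Pythagoras' theorem now gives
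\begin{equation}\label{eq:proj}
\|S^+-u_n^\top\zeta_n\|_2\to0.
\end{equation}

Since $e(L)^2$ is linear in $L$, Proposition \ref{prop:exp} gives
\[
\sum_I(\E R_I^2+\E S_I^4)\lesssim n^{-\eta}+s^4e(n)^2,
\]
which is polynomially small. The pairs $(S_I,R_I)$ are centred and independent. For constant $u_n=u$, Lyapunov's theorem gives $S^+\to\N(0,|u|^2)$. With \eqref{eq:proj} and the Cram\'er--Wold device, we get $\zeta_n\to\N(0,\mathrm{Id})$.

For bounded $u_n$, the quantities $\sum R_I$, $\sum R_I^2$, $\max|S_I|$ and $\sum S_I^2-|u_n|^2$ all tend to $0$ in probability. Expanding $\sum\log Z_I$ and using \eqref{eq:proj}, we obtain
\[
Z^+-\Lambda_n\to0\quad\text{in probability},\qquad\Lambda_n=\exp(u_n^\top\zeta_n-|u_n|^2/2).
\]
Moreover $\E(Z^+)^2=\prod_I(1+\E(S_I+R_I)^2)$ is bounded. Hence $\limsup_n\E|Z^+-\min(\Lambda_n,M)|$ tends to $0$ as $M\to\infty$. As $\Lambda_n$ is a tight sequence of functions of $Y$, it follows that $\E[Z^+\mid Y]-\Lambda_n\to0$ in probability.

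Finally, $P[\Sigma+A]$ and $P[\Sigma_\theta]$ are at total variation distance $o(1)$, by \eqref{eq:lin} and (P1). So the true likelihood ratio is also $\Lambda_n+o_{\mathbb P}(1)$. Since $\log\Lambda_n$ is tight, we may take logarithms.\qed

\subsection{Proof of Proposition \ref{prop:cut}}
Let $P=G^{-1}$, $X\sim\N(0,G)$ and $Y=X+\tau\xi$. The score is $S=\E[Q\mid Y]$, where $Q=-\frac12(X^\top\dot PX-\Tr\dot PG)$. Let $\mathcal K$ be the set of integers in $[L/3,2L/3]$. For $k\in\mathcal K$ we introduce the side information
\[
T^k=(V^k)^{1/2}X+\varepsilon^k,
\]
where the $\varepsilon^k$ are independent standard Gaussian vectors. Put $S^k=\E[Q\mid Y,T^k]$. For $\C\subset\mathcal K$, put $S^\C=\E[Q\mid Y,(T^k)_{k\in\C}]$.

\subsubsection*{Step 1: revealing $T^k$ amounts to cutting at $k$}
We have $X=m+X'$, where $m$ is a linear function of $(T^k)_{k\in\C}$, and $X'$ is independent of these variables, with covariance
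\[
G'=\Big(P+\sum_{k\in\C}V^k\Big)^{-1}\preceq G.
\]
By Lemma \ref{lem:blocks}(d), the row and column sums of $(a_{k,i})$ are bounded. Therefore
\[
\sum_kx^\top V^kx\le\sum_k\Big(\sum_ia_{k,i}|x_i|\Big)^2\le C|x|^2,
\]
and $G'$ satisfies \eqref{eq:adm}.

Write $Q=Q'+R$ with $Q'=-\frac12(X'^\top\dot PX'-\Tr\dot PG')$. The two terms are orthogonal, so
\[
\|R\|_2^2=\tfrac12\Tr\big(\dot P(G-G')\dot P(G+G')\big)\le\|\dot P\|_P^2\Tr\big(P(G-G')\big).
\]
Using $G'\preceq G^k$ for $k\in\C$, and Lemma \ref{lem:blocks}(a),
\[
\Tr\big(P(G-G')\big)=\sum_{k\in\C}\Tr(V^kG')\le\sum_{k\in\C}\Tr(V^kG^k)\le\sum_{k\in\C}\log\frac{\det G}{\det G^k}\lesssim|\C|.
\]
As $R$ is a Gaussian polynomial of degree two, $\|R\|_q\lesssim|\C|^{1/2}$.

The conditional expectation of $Q'$ given $Y$ and the side information is the score $S(-G'\dot PG',G')$, evaluated at $Y-m$. We have $\|G'\dot PG'\|_{G'}\le\|\dot P\|_P\lesssim1$. Proposition \ref{prop:upper} thus gives
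\begin{equation}\label{eq:SC}
\|S^\C\|_q\lesssim\sqrt{L/K}+\sqrt{|\C|}.
\end{equation}

For $\C=\{k\}$ we have $G'=G^k$ and $\dot G^k=-G^k(\dot P+\dot V^k)G^k$. Lemma \ref{lem:comp}, applied to the inverse families, gives $\|G^k\dot V^kG^k\|_{G^k,2}\lesssim1$. So $\sqrt{\J(G^k)}\le\|S^k\|_2+n^{o(1)}$. Since $\sqrt{L/K}\le e(L)$, we conclude that
\begin{equation}\label{eq:gain}
\J(G^k)\le\J(G)+\E(S^k-S)^2+n^{o(1)}e(L).
\end{equation}

\subsubsection*{Step 2: association}
Given $Y=y$, the law of $X$ has a density proportional to $\exp(-\frac12x^\top Px)$ with respect to the product of the laws of the variables $y_i-\tau\xi_i$. By Lemma \ref{lem:blocks}(d), this density is log-supermodular. The FKG inequality, which holds for any product reference measure \cite{KR}, states that increasing functions of $X$ are then nonnegatively correlated given $Y$.

In particular $\Cov(X_i,X_j\mid Y)\ge0$. If $|\partial_i\varphi|\le a_i$ and $|\partial_i\varphi'|\le a'_i$, the functions $\sum a_ix_i\pm\varphi$ and $\sum a'_ix_i\pm\varphi'$ are increasing. This yields Newman's inequality \cite{Ne}:
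\begin{equation}\label{eq:newman}
|\Cov(\varphi(X),\varphi'(X)\mid Y)|\le\sum_{i,j}a_ia'_j\Cov(X_i,X_j\mid Y).
\end{equation}

The sum of all these covariances is small:
\begin{equation}\label{eq:sumrule}
\E\sum_{i,j}\Cov(X_i,X_j\mid Y)=\E\Var\Big(\sum_iX_i\Bigm|Y\Big)\lesssim\tau^2L.
\end{equation}
Indeed, by \eqref{eq:adm}, the vector $X/\tau$ oscillates by at most $n^{\eta'}$ w.o.p., for any $\eta'>0$. Lemma \ref{lem:loc}(a) then estimates $\sum X_i$ within $n^{3\eta'}\tau\sqrt L$ w.o.p. After truncation at $n^C$, this estimator has mean squared error $O(n^{6\eta'}\tau^2L)$.

\subsubsection*{Step 3: averaging over the cut}
Let $\psi_k=\operatorname{sign}(S^k-S)$, which is a function of $(Y,T^k)$, and let $\Psi=\sum_{k\in\C}\psi_k$. Then
\begin{equation}\label{eq:dual}
\sum_{k\in\C}\E|S^k-S|=\E[(Q-S)\Psi]=\E\Cov(S^\C,\Psi\mid Y)\le\|S^\C\|_2\big(\E\Var(\Psi\mid Y)\big)^{1/2}.
\end{equation}
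Given $(X,Y)$, the $\psi_k$ are independent. Their conditional means are Gaussian smoothings of functions bounded by $1$. So the derivative in $x_i$ of the $k$-th mean is at most $\sqrt{V^k_{ii}}=a_{k,i}$. By \eqref{eq:newman},
\[
\Var(\Psi\mid Y)\le|\C|+\sum_{k\ne k'\in\C}\ \sum_{i,j}a_{k,i}\,a_{k',j}\Cov(X_i,X_j\mid Y).
\]
Now let $\C$ contain each $k\in\mathcal K$ independently with probability $1/K$. The covariances are nonnegative and $\sum_ka_{k,i}\le C$. So by \eqref{eq:sumrule}, the average over $\C$ of $\E\Var(\Psi\mid Y)$ is
\[
\lesssim\frac LK+\frac{\tau^2L}{K^2}\le\frac{2\tau^2L}{K^2}.
\]
By \eqref{eq:SC}, the average of $\|S^\C\|_2^2$ is $\lesssim L/K$. Averaging \eqref{eq:dual} gives
\[
\frac1K\sum_{k\in\mathcal K}\E|S^k-S|\lesssim\frac{\tau L}{K^{3/2}}.
\]
Hence some $k\in\mathcal K$ satisfies $\E|S^k-S|\lesssim\tau/\sqrt K$.

By \eqref{eq:SC}, $\|S^k-S\|_q\lesssim\sqrt{L/K}$ for every $q$. Truncating at $n^{\eta'}\sqrt{L/K}$, with $\eta'$ arbitrarily small, we get
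\[
\E(S^k-S)^2\lesssim\frac\tau{\sqrt K}\sqrt{\frac LK}=e(L).
\]
Insert this in \eqref{eq:gain}.\qed

\subsection{Proof of Proposition \ref{prop:add}}
Let $L_0\le\ell\le L/6$. Start from $\Sigma^N_L$ and apply Proposition \ref{prop:cut} to every block longer than $\ell$, until none is left. The final pieces have lengths in $[\ell/3,\ell]$. All but the two extreme ones are Dirichlet blocks, and these cover at least $2L/3$ sites.

For each $\lambda\ge\ell$, the blocks that were cut and had length in $[\lambda,3\lambda/2)$ are disjoint. So there are at most $L/\lambda$ of them. Summing the errors over $O(\log n)$ such ranges,
\begin{equation}\label{eq:tree}
\sum_{\text{Dirichlet pieces }I}\J(\Sigma^D_I)\le\J(\Sigma^N_L)+n^{o(1)}\frac L\ell\,e(\ell).
\end{equation}
Moreover, Lemmas \ref{lem:comp} and \ref{lem:blocks}(a),(c), together with $\sqrt J\lesssim e(n)$, give
\begin{equation}\label{eq:top}
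\J(\Sigma^N_n)\le J+n^{o(1)}e(n).
\end{equation}

(a) By \eqref{eq:tree} with $L=n$ and \eqref{eq:top}, for each $\ell\in[L_0,n/6]$ there is a length $\lambda\in[\ell/3,\ell]$ such that $\J(\Sigma^D_\lambda)\lesssim\ell J/n+e(\ell)$. Any $L\le n$ is, greedily, a sum of $O(\log n)$ such lengths, each associated with some $\ell\le L$, and of a remainder smaller than $L_0$. By Proposition \ref{prop:upper}, the remainder has information $\lesssim L_0/K\lesssim e(L_0)$. Lemmas \ref{lem:comp} and \ref{lem:blocks}(a) conclude.

(b) Take $L=n$ and $\ell=n^{1-\eta}$. The errors in \eqref{eq:tree} and \eqref{eq:top} are $\lesssim n^{\eta/2}e(n)$, hence $o(J)$ by \eqref{eq:slack} and \eqref{eq:J}. By (a), the Dirichlet blocks on the two extreme intervals also have information $o(J)$.

(c) Let $L_0\le\lambda\le n^{1-\eta}$. Tile $\{1,\dots,n\}$ by intervals of length $\lambda$ and one shorter interval. The Dirichlet block on the latter has information $o(J)$, by (a). Lemma \ref{lem:comp} gives
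\[
\sqrt J\le\Big(\frac n\lambda\J(\Sigma^D_\lambda)+o(J)\Big)^{1/2}+n^{o(1)}\sqrt{n/L_0}.
\]
By \eqref{eq:slack}, $\J(\Sigma^D_\lambda)\ge(1-o(1))\lambda J/n$. Insert this in \eqref{eq:tree} with $\ell=L/6$.\qed

\subsection{Proof of Proposition \ref{prop:exp}}
Let $\epsilon_I=\beta_I^2+s^4e(|I|)^2$, which is polynomially small by \eqref{eq:s}. For an interval $B$ in the halving tree of $I$, put $f_B=\E S_B^2$ and $\rho_B=\E R_B^2$. By \eqref{eq:A}, Proposition \ref{prop:add}(a) and $n/L_0\lesssim J$,
\[
f_B\lesssim\beta_B+s^2e(|B|).
\]
Hence $\sum f_B^2\lesssim\epsilon_I$ over any family of disjoint intervals of the tree.

Let $B$ be a leaf, and write $p_t=p_{\Sigma^D_B+tA_B}$. Since $\|A_B\|_{\Sigma^D_B,2}\lesssim s\sqrt{L_0}$, which is polynomially small, the ratios $p_t/p_0$ are bounded in $L^3(p_0)$ for $t\in[0,1]$. We have
\[
R_B=\int_0^1(1-t)\,\frac{\partial_t^2p_t}{p_t}\,\frac{p_t}{p_0}\,dt.
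\]
The Cauchy--Schwarz inequality under $p_t$ and Proposition \ref{prop:upper} with $q=4$ give
\[
\rho_B+\E S_B^4\lesssim s^4L_0^2/K^2\lesssim s^4e(|B|)^2.
\]
The sum of these bounds over the leaves is $\lesssim\epsilon_I$.

Now let $B$ have halves $B_1$ and $B_2$. By (P2), $S_B$ is a conditional expectation of $S_{B_1}+S_{B_2}$, and $R_B$ is a conditional expectation of
\[
R_{B_1}+R_{B_2}+(Z_{B_1}-1)(Z_{B_2}-1).
\]
The two halves are independent, so these three terms are orthogonal. Therefore
\[
\rho_B\le\sum_{j=1,2}\big(\rho_{B_j}+4\rho_{B_j}^2+4f_{B_j}^2\big),\qquad\E S_B^4\le\sum_{j=1,2}\big(\E S_{B_j}^4+3f_{B_j}^2\big).
\]
We merge the intervals one generation at a time. At each of the $O(\log n)$ generations, the sum of the fourth moments increases by at most $n^{o(1)}\epsilon_I$. The sum $\rho$ of the $\rho_B$ becomes at most $\rho+4\rho^2+n^{o(1)}\epsilon_I$. As $\epsilon_I$ is polynomially small, both sums stay $\lesssim\epsilon_I$.\qed

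\section{Proof of Theorem \ref{thm:est}}\label{sec:est}

\subsection{Decay of the affinity}

\begin{lemma}\label{lem:aff}
If \eqref{eq:s} holds, then $\aff(\theta)\le C\exp(-cs^2J)$.
\end{lemma}

\begin{proof}
We may assume $s^2J\ge1$. Let $\ell=\lfloor n^{1-\eta}/(s^2J)\rfloor$. Since $J\lesssim n$, we have $\ell\gtrsim n^{-3\eta}J_*$, so $\ell\ge18L_0$ for large $n$. Partition $\{1,\dots,n\}$ into intervals $I$ with lengths in $[\ell,2\ell)$. Then $\beta_I\asymp n^{-\eta}$ and $\sum\beta_I=s^2J$.

Let $G_I=\omega\Sigma^N_I$. Write the likelihood ratio of $P[G_I+A_I]$ with respect to $P[G_I]$ as $Z=1+S+R$, with $S=S(A_I,G_I)$. By (P2), Proposition \ref{prop:exp} and \eqref{eq:s},
\[
\E R^2+\E S^4=o(\beta_I).
\]
By \eqref{eq:A}, Lemma \ref{lem:blocks}(c) and Proposition \ref{prop:add}(c), $\E S^2\ge\beta_I/3$. Here we use $s^2e(n)\le n^{2\eta-\kappa}$ and $s^2|I|/L_0\lesssim n^{-\kappa}\beta_I$.

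On the event $\{|S|\le1,|R|\le1\}$ we have $(\sqrt Z-1)^2\ge S^2/16-R^2/8$. The complement contributes at most $\E S^4+\E R^2$ to $\E S^2$. So $\E(\sqrt Z-1)^2\ge c\beta_I$. With $G=\bigoplus G_I$ and $A=\bigoplus A_I$, the affinity $\aff'$ of $P[G]$ and $P[G+A]$ is therefore at most $\exp(-cs^2J)$.

By Lemma \ref{lem:blocks}(a), $G\succeq\Sigma$. Adding an independent $\N(0,G-\Sigma)$ vector to the data can only increase the affinity. It maps $P[\Sigma]$ to $P[G]$, and $P[\Sigma_\theta]$ to $\tilde P=P[G+\Sigma_\theta-\Sigma]$. By \eqref{eq:lin} and (P1), the density of $\tilde P$ with respect to $P[G+A]$ has $L^2$ norm at most $2$. Let $E=\{p_{G+A}>p_G\}$, so that $P[G](E)+P[G+A](E^c)\le\aff'$. By the Cauchy--Schwarz inequality,
\[
\aff(\theta)\le P[G](E)^{1/2}+\tilde P(E^c)^{1/2}\le3(\aff')^{1/4}.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}
Let $Z_n(u)$ be the likelihood ratio at $\theta=\theta_0+\I_n^{-1/2}u$ if this point belongs to $\Theta$, and $0$ otherwise. Then
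\[
\I_n^{1/2}(\widehat\theta_n-\theta_0)=\frac{\int u\sqrt{Z_n(u)}\,du}{\int\sqrt{Z_n(u)}\,du}.
\]
For $\theta\in\Theta$ we have $\E\sqrt{Z_n(u)}=\aff(\theta)$. When \eqref{eq:s} holds, this is at most $Ce^{-c|u|^2}$ by Lemma \ref{lem:aff}. Otherwise it is at most $\exp(-n^c)$ by Proposition \ref{prop:lower}. The support of $Z_n$ has polynomial diameter, so
\[
\lim_{M\to\infty}\limsup_{n\to\infty}\E\int_{|u|>M}(1+|u|)\sqrt{Z_n(u)}\,du=0.
\]

For fixed $u$, Theorem \ref{thm:lan} shows that
\[
\sqrt{Z_n(u)}-\exp(u^\top\zeta_n/2-|u|^2/4)\to0\quad\text{in probability}.
\]
On the event $\{|\zeta_n|\le M'\}$, this difference is bounded in $L^2$, uniformly for $|u|\le M$. By Fubini's theorem and dominated convergence, the integral of its absolute value over $\{|u|\le M\}$ tends to $0$ in probability.

Since $\zeta_n$ is tight, we may therefore replace $\sqrt{Z_n(u)}$ by $\exp(u^\top\zeta_n/2-|u|^2/4)$ in both integrals, at the cost of an error $o_{\mathbb P}(1)$. The resulting ratio equals $\zeta_n$.\qed

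\begin{thebibliography}{99}

\bibitem{BJR} M. Bibinger, M. Jirak and M. Rei\ss. Volatility estimation under one-sided errors with applications to limit order books. \emph{Ann. Appl. Probab.} 26 (2016).

\bibitem{Bi} L. Birg\'e. Sur un th\'eor\`eme de minimax et son application aux tests. \emph{Probab. Math. Statist.} 3 (1984).

\bibitem{BF} A. Brouste and M. Fukasawa. Local asymptotic normality property for fractional Gaussian noise under high-frequency observations. \emph{Ann. Statist.} 46 (2018).

\bibitem{CDP} W.-K. Chen, N. Dafnis and G. Paouris. Improved H\"older and reverse H\"older inequalities for Gaussian random vectors. \emph{Adv. Math.} 280 (2015).

\bibitem{CK} P. Chigansky and M. Kleptsyna. Estimation of the Hurst parameter from continuous noisy data. arXiv:2205.11092.

\bibitem{CHLRS} C. H. Chong, M. Hoffmann, Y. Liu, M. Rosenbaum and G. Szymanski. Statistical inference for rough volatility: minimax theory. \emph{Ann. Statist.} 52 (2024).

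\bibitem{CM} C. H. Chong and F. Mies. Likelihood asymptotics of stationary Gaussian arrays. arXiv:2502.09229.

\bibitem{EK} N. Eisenbaum and H. Kaspi. A characterization of the infinitely divisible squared Gaussian processes. \emph{Ann. Probab.} 34 (2006).

\bibitem{GJR} J. Gatheral, T. Jaisson and M. Rosenbaum. Volatility is rough. \emph{Quant. Finance} 18 (2018).

\bibitem{Gl} G. Glaeser. Racine carr\'ee d'une fonction diff\'erentiable. \emph{Ann. Inst. Fourier} 13 (1963).

\bibitem{GH} A. Gloter and M. Hoffmann. Estimation of the Hurst parameter from discrete noisy data. \emph{Ann. Statist.} 35 (2007).

\bibitem{GRS} F. Guerra, L. Rosen and B. Simon. The $P(\phi)_2$ Euclidean quantum field theory as classical statistical mechanics. \emph{Ann. of Math.} 101 (1975).

\bibitem{IH} I. A. Ibragimov and R. Z. Has'minskii. \emph{Statistical Estimation: Asymptotic Theory}. Springer, 1981.

\bibitem{KR} S. Karlin and Y. Rinott. Classes of orderings of measures and related correlation inequalities I. \emph{J. Multivariate Anal.} 10 (1980).

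\bibitem{LC} L. Le Cam. \emph{Asymptotic Methods in Statistical Decision Theory}, Chapter 16. Springer, 1986.

\bibitem{LY} L. Le Cam and G. L. Yang. On the preservation of local asymptotic normality under information loss. \emph{Ann. Statist.} 16 (1988).

\bibitem{Ne} C. M. Newman. Normal fluctuations and the FKG inequalities. \emph{Comm. Math. Phys.} 74 (1980).

\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v cek. \emph{Bernstein Functions}, second edition. De Gruyter, 2012.

\bibitem{Sz} G. Szymanski. Optimal estimation of the rough Hurst parameter in additive noise. arXiv:2205.13035.

\bibitem{ST} G. Szymanski and T. Takabatake. Asymptotic efficiency for fractional Brownian motion with general noise. arXiv:2311.18669.

\bibitem{WH} S. Walker and N. L. Hjort. On Bayesian consistency. \emph{J. R. Stat. Soc. Ser. B} 63 (2001).

\bibitem{ZX} C. Zhang and W. Xiao. Local asymptotic normality for partially observed fractional stochastic volatility models with non-Gaussian noise. arXiv:2612.36936.

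\end{thebibliography}

\end{document}
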